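# An equivariant Littlewood–Richardson rule for pairs of minuscule Weyl group elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyser gave a positive rule for the product of two Schubert classes indexed by signed shuffles, in the ordinary cohomology of the full flag varieties of types C and D. We give a type-uniform, Graham-positive rule in equivariant cohomology for the product of any two Schubert classes indexed by minuscule elements. There is no restriction on the third index. In type A this covers all pairs of 321-avoiding permutations. Another special case is an equivariant Littlewood–Richardson rule for every cominuscule flag variety, including the Lagrangian and maximal orthogonal Grassmannians. The proof rests on a transition formula for Borel orbit closures in a product of two cominuscule flag varieties.

## 1. Introduction

Let $G$ be a complex simple group with Borel subgroup $B=TU$, roots $\Phi\supset\Phi^+$ and Weyl group $W$. Put $\sigma_w=[\overline{B^-wB/B}]\in H_T^*(G/B)$ and write
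$$\sigma_u\sigma_v=\sum_{w\in W}C_{u,v}^w\,\sigma_w .$$
We choose signs so that, for a simple root $\alpha$, the class $\sigma_{s_\alpha}$ restricts to $\alpha$ at the point $s_\alpha B$. Graham [Gr] proved that $C_{u,v}^w$ is a polynomial in the simple roots with nonnegative coefficients. When $\ell(w)=\ell(u)+\ell(v)$, it is the ordinary structure constant.

A nonzero coweight $\lambda$ is *minuscule* if $\lambda(\alpha)\in\{-1,0,1\}$ for all roots $\alpha$. The dominant minuscule coweights correspond to the cominuscule varieties $G/P$. These are the Grassmannians, the quadrics, the Lagrangian and maximal even orthogonal Grassmannians, and two exceptional varieties of types $E_6$ and $E_7$.

**Definition.** Let $\lambda$ be a minuscule coweight, not necessarily dominant. An element $u\in W$ is *$\lambda$-minuscule* if $\lambda(\alpha)=1$ whenever $\alpha>0$ and $u\alpha<0$. We call $u$ *minuscule* if this holds for some such $\lambda$.

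This is Peterson's notion, restricted to minuscule coweights. It includes the following families.

* **Grassmannian elements**, by which we mean minimal representatives for $W/W_P$ with $G/P$ cominuscule. Here $\lambda$ is dominant.
* **Their inverses.** If $u$ is $\lambda$-minuscule, then $u^{-1}$ is $(-u\lambda)$-minuscule. Wyser's signed shuffles are inverse Grassmannian elements for the Lagrangian and maximal orthogonal Grassmannians.
* **All 321-avoiding permutations.** For such a $u\neq e$, put $\lambda_i=1$ if $u(i)$ is a left-to-right maximum, and $\lambda_i=0$ otherwise. Every inversion $i<j$ then has $\lambda_i-\lambda_j=1$.

### Previous results

The principal positive rules known for these families are listed below.

| Source | Type | $u$ | $v$ | Cohomology |
|---|---|---|---|---|
| Wyser [W1] | C, D | signed shuffle | signed shuffle | ordinary |
| Wyser [W2], Pechenik–Weigandt [PW] | A | inverse Grassmannian | inverse Grassmannian | ordinary |
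| Chen–Fan–Xiong–Yao [CFXY] | A | inverse Grassmannian | inverse Grassmannian | equivariant |
| [CFXY] | A | 321-avoiding | inverse Grassmannian | ordinary |
| Knutson–Tao [KT], Knutson–Zinn-Justin [KZ] | A | Grassmannian | Grassmannian | equivariant |
| Thomas–Yong [TY] | uniform | Grassmannian | Grassmannian, same $P$ | ordinary |

The rule of [KZ] applies more generally to permutations with separated descents. Wyser [W3] conjectured rules for the inverse Grassmannian elements attached to quadrics. Marberg [Ma] describes explicitly the terms of Brion's formula [Br], on which Wyser's rules rest.

Two problems were left open. The authors of [CFXY] expect a Graham-positive rule when $u$ is 321-avoiding and $v$ is inverse Grassmannian. The survey [RYY1] lists as unsolved the problem of an equivariant Littlewood–Richardson rule for the Lagrangian and maximal orthogonal Grassmannians, and I know of no later solution. See [LR] for the Pieri case and [Ik] for related work on the orthogonal case.

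### New results

Theorem A below is a Graham-positive rule for $C_{u,v}^w$ for **all minuscule $u,v$ and all $w\in W$**. It covers every row of the table and answers both problems. To my knowledge it is new even in ordinary cohomology in type A, where it multiplies any two 321-avoiding Schubert polynomials.

Theorem B gives the equivariant Schubert expansion of the $B$-orbit closures that occur in the proof.

Like Vakil's rule [Va] and the Lascoux–Schützenberger transition tree [LS], the rule counts paths in an explicit recursion. It involves no subtraction or division. The paths have polynomial length, and each step is computable in polynomial time.

Several ideas are borrowed. Degeneration along root subgroups is the method of Graham's proof [Gr], and was made explicit for Grassmannians in [Va, Kn]. Products of two cominuscule varieties are spherical [Li], and their weak order is studied in [Sm, AP], following [RS, Br]. Labelling Borel orbits by orthogonal roots is familiar from [Pa, GM]. The main new ingredient is the positive recursion for the limit of the degeneration (Lemma 4 and Proposition 5). All the facts about orbits that we need are proved here.

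## 2. The rule

Fix dominant minuscule coweights $\lambda_0,\mu_0$, with parabolic subgroups $P,Q\supset B$. From now on $\lambda\in W\lambda_0$ and $\mu\in W\mu_0$. Put
$$N(\lambda)=\{\alpha\in\Phi^+:\lambda(\alpha)=-1\},\qquad |\lambda|=\#N(\lambda).$$
Fix a total order $\prec$ on $\Phi^+$ in which roots of smaller height come first. Call two roots *adjacent* if their difference is a root.

### Clans

A *clan* is a triple $c=(\lambda,\mu,S)$, where $S$ is a set of pairwise nonadjacent roots in $R=N(\lambda)\cap N(\mu)$. A sum of two elements of $R$ is never a root. So the elements of $S$ are orthogonal, and hence linearly independent.

The *diagram* and *length* of $c$ are
$$D(c)=\{\delta\in R\setminus S:\ \delta-\gamma\notin\Phi^+\text{ for all }\gamma\in S\},\qquad \ell(c)=|\lambda|+|\mu|-\#D(c).$$
Thus $D(c)$ consists of the roots of $R\setminus S$ adjacent to no earlier element of $S$.

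The *greedy scan* runs through $R$ in increasing order and selects each root that is not adjacent to one already selected. It produces the unique clan $(\lambda,\mu,S)$ with empty diagram. We denote this clan by $[\lambda|\mu]$.

If $D(c)\neq\emptyset$, let $\beta$ be its last element. Define a clan $c^+$, with the same $\lambda$ and $\mu$, by keeping the elements of $S$ before $\beta$, selecting $\beta$, and continuing the greedy scan from there. Then $D(c^+)=D(c)\setminus\{\beta\}$.

### Raising operators

Let $\alpha$ be a simple root and $s=s_\alpha$. If $\alpha\notin S$, then $sc=(s\lambda,s\mu,sS)$ is a clan. Define $\partial_\alpha c$ as follows, and extend linearly.

* **(R1)** If $\lambda(\alpha)\mu(\alpha)=-1$, apply $s$ to whichever of $\lambda,\mu$ takes the value $+1$ on $\alpha$, and add $\alpha$ to $S$.
* **(R2)** If $\gamma-\alpha$ and $\gamma+\alpha$ are both roots for some $\gamma\in S$, then
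$$\partial_\alpha c=2\,\bigl(\lambda,\mu,(S\setminus\{\gamma\})\cup\{\gamma-\alpha,\gamma+\alpha\}\bigr).$$
* **(R3)** In all other cases, $\partial_\alpha c=sc$ if $\alpha\notin S$ and $\ell(sc)>\ell(c)$. Otherwise $\partial_\alpha c=0$.

Case (R2) forces $\lambda(\alpha)=\mu(\alpha)=0$, so it is disjoint from (R1). It does not occur in simply laced types. The proof of Lemma 3 shows that these operations produce clans.

### The pole sum

Let $c=(\lambda,\mu,S)$ and $\beta\in S$. Let $\alpha$ be the first simple root with $\lambda(\alpha)+\mu(\alpha)<0$. One exists because $(\lambda+\mu)(\beta)=-2$. Put $s=s_\alpha$.

If $\alpha=\beta$, define
$$\Pi(c,\beta)=(s\lambda,\mu,S\setminus\{\beta\})+(\lambda,s\mu,S\setminus\{\beta\}).\tag{1}$$

If $\alpha\ne\beta$, put $c^-=(s\lambda,\mu,S\setminus\{\alpha\})$ when $\alpha\in S$, and $c^-=sc$ otherwise. Then define
$$\Pi(c,\beta)=\partial_\alpha\Pi(c^-,s\beta)+\langle\beta,\alpha^\vee\rangle\,c^-.\tag{2}$$

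The recursion stops because $|\lambda|+|\mu|$ decreases. One of $\lambda,\mu$ takes the value $-2$ on $\alpha+\beta$, so $\alpha+\beta$ is not a root and $\langle\beta,\alpha^\vee\rangle\geq0$. Type $G_2$ has no minuscule coweight, so this number is $0$, $1$ or $2$.

Hence $\Pi(c,\beta)$ is a sum of at most $|\lambda|+|\mu|$ terms, each a power of $2$ times a clan. We do not collect equal terms. In simply laced types every coefficient is $1$.

### Transition paths

If $D(c)\ne\emptyset$ and $\beta$ is its last element, the *transition* of $c$ is
$$c\ \longrightarrow\ \beta\,c^+\;+\;\Pi(c^+,\beta).\tag{3}$$
A *path* from $c$ repeatedly chooses one term on the right of (3), until it reaches a clan with empty diagram. Its *weight* is the product of the chosen coefficients. The empty path has weight $1$.

**Theorem A.** *Every path has at most $\#\Phi^+$ steps. Its weight is a power of $2$ times a product of distinct positive roots.*

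*Let $u$ be $\lambda$-minuscule, let $v$ be $\mu$-minuscule, and let $w=s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced expression of any $w\in W$. If $\partial_{\alpha_1}\cdots\partial_{\alpha_l}[\lambda|\mu]=0$, then $C_{u,v}^w=0$. Otherwise this expression equals $2^kc$ for a clan $c$, and*
$$C_{u,v}^w\;=\;2^k\sum_{\text{paths from }c\text{ to }[u\lambda|v\mu]}\operatorname{weight}(\text{path}).$$

The ordinary structure constants are obtained from the paths that never choose the term $\beta\,c^+$.

### An example

In type $C_2$, let $a\prec b$ be the short and long simple roots, and let $\theta=2a+b$. Name the four minuscule coweights $0,1,2,3$ according to $|\lambda|$. Then
$$N(1)=\{b\},\qquad N(2)=\{a,\theta\},\qquad N(3)=\{b,a+b,\theta\}.$$
Starting from $[1|1]=(1,1,\{b\})$, the only nonzero raisings are
$$[1|1]\xrightarrow{\partial_a}(2,2,\{\theta\})\xrightarrow{\partial_b}(3,3,\{\theta\})\xrightarrow{\partial_a}(3,3,\{b\}).$$
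The transitions needed are
$$\begin{aligned}
(2,2,\{\theta\})&\to a\,[2|2]+[1|2]+[2|1],\\
(3,3,\{\theta\})&\to (a+b)\,(3,3,\{a+b\})+[1|3]+[3|1]+[2|2],\\
(3,3,\{b\})&\to\theta\,[3|3]+(3,3,\{a+b\}),\\
(3,3,\{a+b\})&\to b\,[3|3]+[2|3]+[3|2].
\end{aligned}$$
The paths ending at $[2|2]$ and at $[3|3]$ give, respectively,
$$\sigma_{s_a}^2=a\,\sigma_{s_a}+\sigma_{s_bs_a},\qquad 
\sigma_{s_bs_a}^2=(a+b)b\,\sigma_{s_bs_a}+(\theta+b)\,\sigma_{s_as_bs_a}.$$

## 3. Orbits

Let $X=G/P\times G/Q$, with the diagonal action of $G$. Let $p_\lambda\in G/P$ and $q_\mu\in G/Q$ be the $T$-fixed points. The stabilizer of $p_\lambda$ has roots $\{\delta:\lambda(\delta)\ge0\}$, and the Schubert variety $X_\lambda=\overline{Bp_\lambda}$ has dimension $|\lambda|$. The same holds for $q_\mu$ and $X_\mu=\overline{Bq_\mu}$.

Choose root vectors $e_\delta$ and put $x_\delta(t)=\exp(te_\delta)$. For a clan $c=(\lambda,\mu,S)$, define
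$$e_S=\sum_{\gamma\in S}e_\gamma,\qquad g_S=\exp e_S,\qquad y_c=(p_\lambda,g_Sq_\mu),\qquad O_c=By_c,\qquad Y_c=\overline{O_c}.$$
Since $S$ is linearly independent, rescaling the $e_\gamma$ moves $y_c$ within its $T$-orbit. In particular, if $\alpha\notin S$ is simple and $\dot s$ represents $s=s_\alpha$, then $\dot s\,y_c\in Ty_{sc}$. We extend $c\mapsto Y_c$ linearly to a map $Y(\cdot)$ from sums of clans to algebraic cycles.

The pair $(\lambda,\mu)$ defines a bigrading of $\mathfrak g$, with each degree in $\{-1,0,1\}$. The operator $\operatorname{ad}e_S$ has bidegree $(-1,-1)$.

**Lemma 1.** *If a root $\delta$ has bidegree $(0,0)$, then $\gamma+\delta$ is a root for at most one $\gamma\in S$.*

*Proof.* Suppose $\gamma+\delta$ and $\gamma'+\delta$ are roots, with $\gamma\ne\gamma'$ in $S$. Any two roots on which $\lambda=-1$ have nonnegative inner product, since their sum is neither a root nor zero. As $(\gamma,\gamma')=0$, we get $(\delta,\gamma')=(\gamma+\delta,\gamma')\geq0$, and likewise $(\delta,\gamma)\ge0$. Hence $(\gamma+\delta,\gamma'+\delta)>0$. So $\gamma-\gamma'$ is a root, a contradiction. ∎

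Let $I$ be a terminal segment of $(\Phi^+,\prec)$. The root subgroups for $I$ generate a normal subgroup $U_I$ of $B$. We let it act on the *second factor only*:
$$g\star(p,q)=(p,gq).$$

**Lemma 2.**

1. *$\dim Y_c=\ell(c)$. In particular $Y_{[\lambda|\mu]}=X_\lambda\times X_\mu$.*
2. *$Y_c$ is stable under $U_I\star$ if and only if $D(c)\cap I=\emptyset$.*
3. *Distinct clans give distinct orbits.*

*Proof.* The set $U_I\star O_c$ is the orbit of $y_c$ under the connected group $\{(b,gb):b\in B,\ g\in U_I\}$. We claim that
$$\dim (U_I\star O_c)=|\lambda|+|\mu|-\#(D(c)\setminus I).\tag{4}$$

Let $\mathfrak b_\lambda,\mathfrak b_\mu\subset\mathfrak b$ be the stabilizers of $p_\lambda,q_\mu$. The tangent space of $Bp_\lambda\times Bq_\mu$ at $y_c$ is $\mathfrak b/\mathfrak b_\lambda\oplus\mathfrak b/\operatorname{Ad}(g_S)\mathfrak b_\mu$. Taking the difference of the two components identifies the normal space of our orbit with $\mathfrak b/(V+\operatorname{Lie}U_I)$, where
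$$V=\mathfrak b_\lambda+\operatorname{Ad}(g_S)\mathfrak b_\mu .$$
So it suffices to show that $V$ equals
$$V'=\mathfrak t\oplus\bigoplus_{\delta\in\Phi^+\setminus D(c)}\mathbb Ce_\delta .$$

By the definition of $D(c)$, the space $V'$ contains $\mathfrak b_\lambda$, $\mathfrak b_\mu$ and $[e_S,\mathfrak b]$. Therefore $V\subset V'$. Conversely, $\mathfrak t\subset V$, and for $\delta\in\Phi^+\setminus D(c)$ there are three cases.

* If $\lambda(\delta)\ge0$, then $e_\delta\in\mathfrak b_\lambda$.
* If $\lambda(\delta)=-1$ and $\mu(\delta)\ge0$, then $e_\delta$ lies in $\mathfrak b_\mu$ and commutes with $e_S$. So $e_\delta\in V$.
* If $\delta\in R$, then $e_\delta=[e_S,z]$ for some $z\in\mathfrak b_\lambda\cap\mathfrak b_\mu$. For $\delta\in S$ we can take $z\in\mathfrak t$. Otherwise $\delta-\gamma\in\Phi^+$ for some $\gamma\in S$, and by Lemma 1 we can take $z\in\mathbb Ce_{\delta-\gamma}$. Since $[e_S,e_\delta]=0$, we obtain $e_\delta=\operatorname{Ad}(g_S)z-z\in V$.

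This proves (4). Part 1 is the case $I=\emptyset$. Part 2 follows by comparing the dimensions of the irreducible sets $O_c\subset U_I\star O_c$.

For part 3, the orbit determines $\lambda$ and $\mu$. Let $c'=(\lambda,\mu,S')$ with $S'\neq S$. Let $\delta$ be the first root lying in just one of $S,S'$, say in $S'$, and let $I$ consist of the roots after $\delta$. Then $D(c)\setminus I=(D(c')\setminus I)\sqcup\{\delta\}$. By (4), $O_c\ne O_{c'}$. ∎

## 4. The raising operators

Let $P_\alpha\supset B$ be the minimal parabolic subgroup of a simple root $\alpha$. For a $B$-stable closed subvariety $Y$ of a $G$-variety, let $\partial_\alpha Y$ be the cycle obtained by pushing forward $P_\alpha\times^BY$ under the action map.

**Lemma 3.** *We have $\partial_\alpha Y_c=Y(\partial_\alpha c)$. Moreover:*

1. *If $\alpha\in S$, then $P_\alpha y_c$ is the union of the open orbit $O_c$ and the orbits of $(s\lambda,\mu,S\setminus\{\alpha\})$ and $(\lambda,s\mu,S\setminus\{\alpha\})$.*
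2. *In the situation of (2), the map $P_\alpha\times^BY_{c^-}\to Y_c$ is birational.*

*Proof.* Let $H$ be the stabilizer of $y_c$ in $P_\alpha$. The $B$-orbits in $P_\alpha y_c$ correspond to the $H$-orbits in $\mathbb P^1=P_\alpha/B$, by $Bgy_c\leftrightarrow Hg^{-1}B$. This correspondence preserves codimension. Put $o=B$ and $o'=\dot sB$ in $\mathbb P^1$.

If $Ho$ is infinite, then $Y_c$ is $P_\alpha$-stable and $\partial_\alpha Y_c=0$. If $Ho$ is finite, then
$$\partial_\alpha Y_c=\#(Ho)\cdot\overline{P_\alpha y_c},$$
because on a dense open set the action map is $P_\alpha/(H\cap B)\to P_\alpha/H$. Let $G_\alpha$ be the subgroup generated by the $x_{\pm\alpha}(t)$.

*Case (R1).* For $\gamma\in S$, each of $\gamma\pm\alpha$ has a degree equal to $-2$, so it is neither a root nor zero. Thus (R1) produces a clan, and $G_\alpha$ commutes with $g_S$. It follows that $H\supset\alpha^\vee(\mathbb C^*)$, whose orbits on $\mathbb P^1$ are $\{o\}$, $\{o'\}$ and the complement.

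Suppose $\lambda(\alpha)=-1$ and $\mu(\alpha)=1$. Then $x_{-\alpha}(1)$ fixes $p_\lambda$ and sends $q_\mu$ to $x_\alpha(t)q_{s\mu}$ for some $t\neq0$. So $P_\alpha y_c$ contains the three distinct orbits of $c$, $sc$ and $\partial_\alpha c$. For the opposite signs, the same conclusion follows by applying this argument to $sc$.

Therefore $H$ fixes $o$ and $o'$, and the orbit of $\partial_\alpha c$ is open. This proves the formula in this case. Applied to $(s\lambda,\mu,S\setminus\{\alpha\})$ when $\alpha\in S$, it also proves assertion 1, and assertion 2 for $\alpha\in S$.

*Case (R2).* Here $G_\alpha$ fixes $p_\lambda$ and $q_\mu$. By Lemma 1, $\gamma$ is unique, and $G_\alpha$ fixes $e_{\pm\gamma'}$ for all $\gamma'\in S\setminus\{\gamma\}$.

The vectors $e_{\gamma-\alpha},e_\gamma,e_{\gamma+\alpha}$ span the $G_\alpha$-module of binary quadratic forms, with $e_\gamma$ corresponding to $xy$. Since $e_\gamma$ commutes with $e_{\pm\gamma'}$, so does this whole module. Hence the triple $c'$ displayed in (R2) is a clan.

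Some element of $G_\alpha$ sends $xy$ to $ax^2+by^2$ with $ab\ne0$. So $O_{c'}\subset P_\alpha y_c$. The group $H$ contains $\alpha^\vee(\mathbb C^*)$. Since $sc=c$, it also contains an element of $T\dot s$. As $O_{c'}\neq O_c$, the $H$-orbits are exactly $\{o,o'\}$ and its complement. Thus $\partial_\alpha Y_c=2Y_{c'}$.

*Case (R3).* If $\alpha\in S$, both sides vanish by assertion 1. So assume $\alpha\notin S$.

We claim that some $z\in\operatorname{Lie}H$ acts on $\mathbb P^1$ as a nonzero combination $ae_\alpha+be_{-\alpha}$. Put $A=\operatorname{ad}e_S$. An element $z\in\operatorname{Lie}P_\alpha$ lies in $\operatorname{Lie}H$ exactly when $z$ has only nonnegative $\lambda$-degrees and $e^{-A}z$ has only nonnegative $\mu$-degrees. Since $\alpha\notin S$, the vectors $Ae_{\pm\alpha}$ lie in the nilradical of $\operatorname{Lie}P_\alpha$, which acts trivially on $\mathbb P^1$.

If $\alpha$ does not have bidegree $(0,0)$, then one of $\delta=\pm\alpha$ appears in the following table, which supplies $z$.

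| Bidegree of $\delta$ | $z$ | $e^{-A}z$ |
|---|---|---|
| $(0,1)$ | $e_\delta$ | $e_\delta-Ae_\delta$ |
| $(1,0)$ | $e_\delta+Ae_\delta$ | $e_\delta$ |
| $(1,1)$ | $e_\delta+\frac12Ae_\delta$ | $e_\delta-\frac12Ae_\delta$ |

Now let $\alpha$ have bidegree $(0,0)$. If $A$ kills $e_\alpha$ or $e_{-\alpha}$, take that vector as $z$.

Otherwise $\gamma+\alpha$ and $\gamma'-\alpha$ are roots for some $\gamma,\gamma'\in S$. We are not in case (R2), so $\gamma\ne\gamma'$ and $\gamma'+\alpha\notin\Phi$. The root string formula gives $(\alpha,\gamma')>0$, and hence $(\gamma+\alpha,\gamma')>0$. Also $\gamma+\alpha\ne\gamma'$, because $\gamma$ and $\gamma'$ are not adjacent. Thus $\eta=\gamma+\alpha-\gamma'$ is a root of bidegree $(0,0)$, and $\eta\neq\alpha$.

By Lemma 1, $Ae_\alpha$ and $Ae_\eta$ are nonzero multiples of $e_{\gamma+\alpha}$. Likewise $Ae_{-\alpha}$ and $Ae_{-\eta}$ are nonzero multiples of $e_{\gamma'-\alpha}$. So $A$ kills vectors of the forms $e_\alpha+te_\eta$ and $e_{-\alpha}+t'e_{-\eta}$. Take $z$ to be the first if $\eta>0$ and the second if $\eta<0$. This proves the claim.

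If $Ho$ is infinite, then $\ell(sc)\le\ell(c)$ and both sides of the formula vanish. If $Ho$ is finite, then $\exp(\mathbb Cz)$ fixes $o$, so $b=0$. This group is then transitive on $\mathbb P^1\setminus\{o\}$. Hence $Ho=\{o\}$, and $O_{sc}$ is open in $P_\alpha y_c$. So $\ell(sc)=\ell(c)+1$ and $\partial_\alpha Y_c=Y_{sc}$.

It remains to prove assertion 2 for $\alpha\notin S$. Then $c^-=sc$ falls under (R3). Since $|s\lambda|+|s\mu|<|\lambda|+|\mu|$, we have $y_c\notin X_{s\lambda}\times X_{s\mu}$. So $Y_{sc}$ is not $P_\alpha$-stable, and therefore $\partial_\alpha Y_{sc}=Y_c$. ∎

## 5. Poles of semi-invariant functions

Let $f\ne0$ be a rational function on a projective variety $Y$. Choose a proper birational map $\widetilde Y\to Y$ with $\widetilde Y$ normal. Define the cycles $\operatorname{div}_0f$ and $\operatorname{div}_\infty f$ on $Y$ by pushing forward the zero and pole divisors of $f$ on $\widetilde Y$.

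These cycles do not depend on $\widetilde Y$. Indeed, the map from $\widetilde Y$ to the normalization of $Y$ is an isomorphism over the complement of a closed set of codimension at least two.

Regard roots as characters of $B$. We say that $f$ has *weight* $\beta$ if $f(by)=\beta(b)f(y)$ for all $b\in B$.

**Lemma 4.** *Let $c=(\lambda,\mu,S)$ and $\beta\in S$. There is a nonzero rational function $f$ of weight $\beta$ on $Y_c$ such that*
$$\operatorname{div}_\infty f=Y(\Pi(c,\beta)).$$

*Proof.* We follow the recursion defining $\Pi$.

*Suppose $\alpha=\beta$.* Put $\Omega=P_\alpha y_c$. By Lemma 3, this is a smooth open subset of $Y_c$, and $Y_c$ is $P_\alpha$-stable.

Since $\lambda(\alpha)=-1$, we have $B\dot sB\,p_{s\lambda}=Bp_\lambda$. So the stabilizer of $p_{s\lambda}$ in $P_\alpha$ lies in $B$. This gives a $P_\alpha$-equivariant map $P_\alpha p_\lambda\to\mathbb P^1$ that sends $p_\lambda$ to $o'$ and has fibre $Bp_{s\lambda}$ over $o$. The same holds for $\mu$. Together these give an equivariant map
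$$(\pi_1,\pi_2):\Omega\to\mathbb P^1\times\mathbb P^1 .$$

Let $\zeta$ be the coordinate on $\mathbb P^1$ with $\zeta(x_\alpha(t)o')=t$ and $\zeta(o)=\infty$. Set
$$f=\zeta\circ\pi_2-\zeta\circ\pi_1 .$$
In the coordinate $\zeta$, the group $B$ acts by affine maps with linear part $\alpha$. So $f$ has weight $\alpha$. Also $f(y_c)=1$.

The map $(\pi_1,\pi_2)$ is an equivariant surjection onto the complement of the diagonal, which is a single $P_\alpha$-orbit. It is therefore smooth. So on $\Omega$ the poles of $f$ are simple and lie along $\pi_1^{-1}(o)$ and $\pi_2^{-1}(o)$. By Lemma 3, these are the orbits of the two clans in (1).

Let $Z$ be a prime divisor of the normalization of $Y_c$ lying outside $\Omega$. It is stable under the connected group $P_\alpha$. By normality, each $\pi_i$ extends to a dense open subset of $Z$. By equivariance, it maps that subset onto $\mathbb P^1$. Hence $\zeta\circ\pi_i$ has no pole along $Z$, and neither does $f$. This settles the case $\alpha=\beta$.

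*Suppose $\alpha\neq\beta$.* By induction there is a suitable function $f^-$ of weight $s\beta$ on $Y_{c^-}$. Let $\widehat Y$ be the normalization of $Y_{c^-}$. The variety $\widetilde Y=P_\alpha\times^B\widehat Y$ is normal. By Lemma 3, it is proper and birational over $Y_c$.

Define a rational function $\phi$ on $P_\alpha$ by
$$\phi(b\dot sb')=\beta(b)\,(s\beta)(b')\qquad(b,b'\in B).$$
Then $f([g,y])=\phi(g)f^-(y)$ is a well-defined rational function of weight $\beta$ on $\widetilde Y$.

The function $\phi$ is invertible on $B\dot sB$. The identity
$$\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix}$$
shows that $\phi(x_{-\alpha}(t))$ is a nonzero constant times $t^{-m}$, where $m=\langle\beta,\alpha^\vee\rangle\geq0$. So the pole divisor of $f$ on $\widetilde Y$ is
$$m\,(B\times^B\widehat Y)\;+\;P_\alpha\times^B(\text{pole divisor of }f^-\text{ on }\widehat Y).$$
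Its pushforward is $mY_{c^-}+\partial_\alpha(\operatorname{div}_\infty f^-)$. By Lemma 3 and (2), this equals $Y(\Pi(c,\beta))$. ∎

## 6. The transition formula

**Proposition 5.** *Let $\beta$ be the last element of $D(c)$. Then in $H_T^*(X)$,*
$$[Y_c]=\beta\,[Y_{c^+}]+[Y(\Pi(c^+,\beta))].$$
*For every clan $d$ on the right, all elements of $D(d)$ strictly precede $\beta$.*

*Proof.* Let $I=\{\delta:\delta\succ\beta\}$ and $J=I\cup\{\beta\}$. By Lemma 2:

* $Y_c$ is stable under $U_I\star$ but not under $U_J\star$;
* $Y_{c^+}$ is stable under $U_J\star$;
* $\dim Y_{c^+}=\dim Y_c+1$.

The root sets of $c$ and $c^+$ agree outside $J$. So $y_c\in U_J\star y_{c^+}$, and hence $Y_c\subset Y_{c^+}$.

Consider
$$\Gamma^\circ=\{(t,\,x_\beta(t)\star y):t\in\mathbb C,\ y\in Y_c\}.$$
This set is closed in $\mathbb C\times Y_{c^+}$ and is isomorphic to $\mathbb C\times Y_c$. Let $\Gamma$ be its closure in $\mathbb P^1\times Y_{c^+}$. The image of $\Gamma$ in $Y_{c^+}$ is closed and irreducible, and it strictly contains $Y_c$. So $\Gamma\to Y_{c^+}$ is surjective and generically finite.

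Because $\prec$ refines height, we have
$$b\,x_\beta(t)\,b^{-1}\in x_\beta(\beta(b)t)\,U_I\qquad(b\in B).$$
Hence $B$ acts on $\Gamma$ by $b(t,y)=(\beta(b)t,by)$. This action has a dense orbit, since $\Gamma$ is generically finite over an orbit closure.

Let $f$ be the function given by Lemma 4 for $(c^+,\beta)$. Both $t$ and $f$ have weight $\beta$ on $\Gamma$, so they are proportional. Rescale so that $f=t$. Then $\Gamma$ is the graph of $f$, and $\Gamma\to Y_{c^+}$ is birational. Since $\Gamma^\circ\cong\mathbb C\times Y_c$, we conclude that $\operatorname{div}_0f=Y_c$.

In $H_T^*(\mathbb P^1)$ we have $[0]-[\infty]=\beta$. Pull this relation back to the normalization of $\Gamma$ and push it forward to $X$. The result is
$$[Y_c]-[\operatorname{div}_\infty f]=\beta\,[Y_{c^+}].$$
Lemma 4 now gives the formula.

Finally, $U_J$ acts on $\Gamma$. It acts by $\star$ on $Y_{c^+}$ and translates $t$ through $U_J/U_I\cong\mathbb C$. Being connected, it preserves each component of the fibre over $\infty$. So $Y_d$ is stable under $U_J\star$ for every clan $d$ in $\Pi(c^+,\beta)$. By Lemma 2, $D(d)\cap J=\emptyset$. The same holds for $c^+$ by construction. ∎

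The root $\beta$ therefore strictly decreases along every path. This proves the first paragraph of Theorem A. Iterating Proposition 5 gives the following expansion.

**Theorem B.** *For every clan $c$, in $H_T^*(G/P\times G/Q)$,*
$$[Y_c]=\sum_{\lambda',\mu'}\ \sum_{\text{paths from }c\text{ to }[\lambda'|\mu']}\operatorname{weight}(\text{path})\;[X_{\lambda'}\times X_{\mu'}].$$

## 7. Proof of Theorem A

The remaining step is a geometric form of the Kostant–Kumar coproduct formula [KK].

For any $z\in W$,
$$|z\lambda|-|\lambda|=\sum_{\alpha>0,\ z\alpha<0}\lambda(\alpha).$$
So $z$ is $\lambda$-minuscule if and only if $|z\lambda|=|\lambda|+\ell(z)$.

Let $w_\lambda$ be the shortest element sending $\lambda_0$ to $\lambda$. It has length $|\lambda|$. If $z$ is $\lambda$-minuscule, comparing lengths gives $zw_\lambda=w_{z\lambda}$. Thus a $\lambda$-minuscule element $z$ is determined by $z\lambda$.

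For a $B$-stable subvariety $Y$, let $\partial_zY$ be the pushforward of $\overline{BzB}\times^BY$. The Bott–Samelson map is birational, so $\partial_z$ is the composite of the operators $\partial_\alpha$ along any reduced word for $z$.

In $G/P$, the cycle $\partial_\alpha X_\lambda$ equals $X_{s_\alpha\lambda}$ if $\lambda(\alpha)=1$, and is zero otherwise. Hence $\partial_zX_\lambda=X_{z\lambda}$ if $z$ is $\lambda$-minuscule, and $\partial_zX_\lambda=0$ otherwise.

Let $\{\tau_{\lambda'}\}$ and $\{\tau_{\mu'}\}$ be the opposite Schubert bases of $H_T^*(G/P)$ and $H_T^*(G/Q)$. They are dual to the classes $[X_{\lambda'}]$ and $[X_{\mu'}]$.

Pull $\tau_{u\lambda}$ back along the action map $G\times^BX_\lambda\to G/P$. Then integrate along the fibres of the bundle $G\times^BX_\lambda\to G/B$. The resulting class $\xi$ satisfies
$$\int_{\overline{BzB}/B}\xi=\int_{\partial_zX_\lambda}\tau_{u\lambda}=\begin{cases}1&z=u,\\0&z\neq u.\end{cases}$$
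So $\xi=\sigma_u$. In the same way, $\tau_{v\mu}$ and $X_\mu$ produce $\sigma_v$.

The bundle $G\times^B(X_\lambda\times X_\mu)$ is the fibre product of these two bundles over $G/B$. Integrating the pullback of $\tau_{u\lambda}\times\tau_{v\mu}$ along its fibres therefore gives $\sigma_u\sigma_v$. Consequently
$$C_{u,v}^w=\int_{\overline{BwB}/B}\sigma_u\sigma_v=\int_{\partial_w(X_\lambda\times X_\mu)}\tau_{u\lambda}\times\tau_{v\mu}.$$

By Lemmas 2 and 3,
$$\partial_w(X_\lambda\times X_\mu)=Y(\partial_{\alpha_1}\cdots\partial_{\alpha_l}[\lambda|\mu]).$$
The last integral is the coefficient of $[X_{u\lambda}\times X_{v\mu}]$ in the class of this cycle. Theorem B computes that coefficient, and Theorem A follows. ∎

## 8. Consequences

**Corollary 6 (equivariant cominuscule Littlewood–Richardson rule).** *Let $G/P$ be cominuscule. The coefficient of $\tau_\nu$ in $\tau_\lambda\tau_\mu\in H_T^*(G/P)$ is the total weight of the paths from $(\nu,\nu,\emptyset)$ to $[\lambda|\mu]$.*

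*Proof.* Take $Q=P$. Then $Y_{(\nu,\nu,\emptyset)}$ is the diagonal copy of $X_\nu$. The integral of $\tau_\lambda\times\tau_\mu$ over it is the required coefficient. Apply Theorem B. ∎

By [RYY2], the equivariant constants of types B and C differ by explicit powers of $2$. So the type C rule also computes the constants of the maximal odd orthogonal Grassmannian.

**Corollary 7.** *Theorem A gives a Graham-positive rule for the product of any two double Schubert polynomials indexed by 321-avoiding permutations. Every path has weight equal to a product of distinct positive roots.*

*Proof.* These permutations are minuscule, as shown in Section 1. To find the coefficient indexed by $w$, work in a symmetric group containing $u$, $v$ and $w$. No factor of $2$ arises in simply laced types. ∎

**Wyser's case.** If $u$ and $v$ are inverse Grassmannian, we may choose $\lambda,\mu$ so that $u\lambda$ and $v\mu$ are antidominant. Suppose also that $\ell(w)=\ell(u)+\ell(v)$. Then $\partial_w(X_\lambda\times X_\mu)$ is a cycle of dimension $\dim X$, so it is $0$ or $2^kX$, and no transition is needed.

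Thus $C_{u,v}^w$ is $0$ or $2^k$, where $k$ counts the uses of (R2). In type D we always have $k=0$. This is the form of the main theorems of [W1], with a different labelling of the orbits. The same statement gives a rule for the constants of types B and D considered in [W3].

**Complexity.** A path has at most $\#\Phi^+$ steps. Each step chooses among at most $\dim X+1$ terms, which (1)–(3) produce in time polynomial in the rank. A factor $2^j$ can be recorded as $j$ binary choices. So the ordinary structure constants covered by Theorem A lie in $\#\mathsf P$, as functions of $(\lambda,\mu,u,v,w)$.

## References

[AP] P. Achinger, N. Perrin, *Spherical multiple flags*, arXiv:1307.7236.

[Br] M. Brion, *On orbit closures of spherical subgroups in flag varieties*, Comment. Math. Helv. 76 (2001).

[CFXY] Y. Chen, N. J. Y. Fan, R. Xiong, M. Yao, *Equivariant Schubert calculus for inverse Grassmannian permutations*, arXiv:2607.16797.

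[GM] J. Gandini, A. Maffei, *The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals*, J. Eur. Math. Soc. 22 (2020).

[Gr] W. Graham, *Positivity in equivariant Schubert calculus*, Duke Math. J. 109 (2001).

[Ik] T. Ikeda, *Equivariant Littlewood–Richardson rule of isotropic Grassmannians*, symposium report.

[KK] B. Kostant, S. Kumar, *The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$*, Adv. Math. 62 (1986).

[Kn] A. Knutson, *Schubert calculus and shifting of interval positroid varieties*, arXiv:1408.1261.

[KT] A. Knutson, T. Tao, *Puzzles and (equivariant) cohomology of Grassmannians*, Duke Math. J. 119 (2003).

[KZ] A. Knutson, P. Zinn-Justin, *Schubert puzzles and integrability III: separated descents*, preprint, 2023.

[Li] P. Littelmann, *On spherical double cones*, J. Algebra 166 (1994).

[LR] C. Li, V. Ravikumar, *Equivariant Pieri rules for isotropic Grassmannians*, Math. Ann. 365 (2016).

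[LS] A. Lascoux, M.-P. Schützenberger, *Schubert polynomials and the Littlewood–Richardson rule*, Lett. Math. Phys. 10 (1985).

[Ma] E. Marberg, *Brion atoms for classical types*, arXiv:2512.19034.

[Pa] D. Panyushev, *On the orbits of a Borel subgroup in abelian ideals*, Transform. Groups 22 (2017).

[PW] O. Pechenik, A. Weigandt, *An inverse Grassmannian Littlewood–Richardson rule and extensions*, arXiv:2202.11185.

[RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).

[RYY1] C. Robichaux, H. Yadav, A. Yong, *Equivariant cohomology, Schubert calculus, and edge labeled tableaux*, arXiv:1908.11224.

[RYY2] C. Robichaux, H. Yadav, A. Yong, *The A·B·C·Ds of Schubert calculus*, Sém. Lothar. Combin. 85 (2020), B85a.

[Sm] E. Smirnov, *Desingularizations of Schubert varieties in double Grassmannians*, arXiv:math/0608554.

[TY] H. Thomas, A. Yong, *A combinatorial rule for (co)minuscule Schubert calculus*, arXiv:math/0608276.

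[Va] R. Vakil, *A geometric Littlewood–Richardson rule*, arXiv:math/0302294.

[W1] B. J. Wyser, *$K$-orbits on $G/B$ and Schubert constants for pairs of signed shuffles in types $C$ and $D$*, arXiv:1109.2574.

[W2] B. J. Wyser, *Schubert calculus of Richardson varieties stable under spherical Levi subgroups*, arXiv:1209.0739.

[W3] B. J. Wyser, *Some conjectures regarding certain Schubert structure constants in Lie types B and D*, arXiv:1302.3157.
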